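# The ground state energy of high-dimensional spin glasses, up to a vanishing error

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider the nearest neighbor Ising spin glass in $d$ dimensions with symmetric couplings of unit variance, including the $\pm J$ and Gaussian models. We prove that its ground state energy per spin is $-P^*\sqrt{2d}+O(d^{-1/10}\ln^2 d)$, where $P^*$ is the Parisi constant. The mean field value is thus exact up to an additive error that vanishes with $d$, whereas published bounds leave a diverging error. More generally, the rescaled free energy is within $O(d^{-3/5}\ln^2 d)$ of the Parisi solution, uniformly from the mean field critical temperature down to zero. The proof shows that the error made by replacing the neighborhood of a spin with a much larger one is quadratic in the fluctuation of the local overlap.

## Introduction

Approximations of Bethe-Peierls type treat a spin and its $2d$ neighbors exactly and replace the rest of the lattice by an effective field. Serva and Paladin [1] applied this idea to spin glasses. They obtained estimates of the ground state energy $U_0(d)$, and argued with replicas that their scheme reduces to the Sherrington-Kirkpatrick (SK) model as $d\to\infty$. Their estimates come with no error bound, and their replica symmetric solution becomes unphysical at low temperature.

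This paper treats the lattice model itself, with no ansatz. We prove that

$$U_0(d)+P^*\sqrt{2d}\;\longrightarrow\;0\qquad(d\to\infty),$$

with an explicit rate, where $-P^*\approx-0.7632$ is the SK ground state energy.

Section 1 defines the model, states the result and compares it with earlier work.

Section 2 connects the lattice to a graph of very large degree and bounds the fluctuations of the local overlap.

Section 3 shows that the change of free energy along this connection is quadratic in those fluctuations.

Section 4 passes to non-Gaussian couplings and to zero temperature.

Section 5 discusses what remains open.

## 1. The model and the mean field limit

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even, and put $N=L^d$ and $z=2d$. The partition function is

$$Z=\sum_{\sigma}\exp\Big(\frac{\beta}{\sqrt z}\sum_{(x,y)}J_{xy}\sigma_x\sigma_y\Big),\tag{1.1}$$

where $(x,y)$ runs over the nearest neighbor bonds. The couplings are independent copies of a symmetric variable $J$ with $\mathbb EJ^2=1$ and $\mathbb Ee^{c|J|}<\infty$ for some $c>0$. We set

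$$p_d(\beta)=\lim_{L\to\infty}\frac1N\,\mathbb E\ln Z,\qquad f_d(T)=T\,p_d(1/T).\tag{1.2}$$

The function $f_d$ is convex and nondecreasing, and $0\le f_d(T)-f_d(0)\le T\ln2$. The ground state energy per spin of $-\sum J_{xy}\sigma_x\sigma_y$ is $U_0(d)=-\sqrt z\,f_d(0)$.

We write $p$ and $f$ for the corresponding limits in the SK model with couplings of variance $1/N$. They are given by the Parisi formula [2], and $f(0)=P^*$.

**Theorem.** *There is a constant $C$, depending only on the law of $J$, such that for every $d\ge2$*

$$|p_d(\beta)-p(\beta)|\le C\,\beta^3\,\frac{\ln^2d}{d}\qquad\text{for all }\beta\ge1,\tag{1.3}$$

$$\sup_{0\le T\le1}|f_d(T)-f(T)|\le C\,d^{-3/5}\ln^2d.\tag{1.4}$$

*In particular,*

$$\big|\,U_0(d)+P^*\sqrt{2d}\,\big|\le C\sqrt2\,d^{-1/10}\ln^2d.\tag{1.5}$$

A formal $1/d$ expansion around the SK model was given in [3]. The convergence of the free energy and of the rescaled ground state energy was proved only recently; see the account in [4]. The limiting law of local overlaps in a Gaussian field was identified in [5], by a cavity argument on the lattice.

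The closest quantitative result is that of Marinari, Mourrat and Parisi [4]. For Gaussian couplings they prove

$$|p_d(\beta)-p(\beta)|\le\big(\tfrac32+6\beta^2\big)\sqrt{\ln d/d},$$

and for other laws they add a term of order $\beta^3/\sqrt d$. After optimizing in $\beta$, this bounds $|f_d(0)-P^*|$ by $O((\ln d/d)^{1/4})$ for Gaussian couplings and by $O(d^{-1/6})$ for the $\pm J$ model. The resulting uncertainty in $U_0(d)$ diverges.

To make it vanish one must go below $d^{-1/2}$. This is the size of the typical fluctuation of the overlap on $2d$ neighbors, so no estimate linear in that fluctuation can suffice. It is also shown in [4] that the difference at $\beta=1$ is at least of order $1/d$ for Gaussian couplings. The power of $d$ in (1.3) is therefore optimal.

We use two results of [4], stated below as (A) and (B). The idea of splitting the overlap into modes with large and small eigenvalue also comes from that paper. The new elements are a randomized interpolation in which each spin carries its own parameter, and the second order estimate of section 3.

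**(A)** [4, Theorem 1.2]. *Consider a finite simple vertex-transitive graph of degree $k$, with Gaussian couplings of variance $1/k$. Its pressure per spin differs from that of the SK model with the same number of spins by at most $(\frac32+4\beta^2)k^{-1/5}$.*

The second result concerns a weak auxiliary field. Take $n$ spins with Hamiltonian $\mathcal H=\sum_eg_e\sigma_e$. Here $\sigma_e$ is the product of the two spins of the bond $e$, and the $g_e$ are independent centered Gaussians with arbitrary variances.

Fix $\kappa>0$. Let $\mathfrak R$ be the Poisson-Dirichlet cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$. For each site $a$ let $h_a(\alpha)$ be an independent centered Gaussian field with covariance $2\kappa(1+\alpha\wedge\alpha')$. Put

$$\xi(\sigma)=\int e^{h(\alpha)\cdot\sigma}\,d\mathfrak R(\alpha),\qquad\Phi=\mathbb E\ln\sum_\sigma\xi(\sigma)\,e^{\mathcal H(\sigma)},\tag{1.6}$$

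and let $\langle\cdot\rangle$ be the corresponding Gibbs average. The weight $\xi$ is independent of the couplings, and its law is invariant under permutations of the sites. By Jensen's inequality it changes $\Phi$ by at most $2\kappa n$.

In [4] this system is described in an equivalent way. Let $U$ solve

$$\partial_rU+\kappa\Delta U+\kappa r|\nabla U|^2=0,\qquad U(1,x)=\ln\sum_\sigma e^{\mathcal H(\sigma)+x\cdot\sigma}.$$

Let $X_0$ be centered Gaussian with covariance $2\kappa I$, and let $dX_r=2\kappa r\nabla U\,dr+\sqrt{2\kappa}\,dW_r$. Then $\Phi=\mathbb EU(0,X_0)$, and a configuration is drawn from the Gibbs measure in the field $X_1$.

Two replicas *at level $r$* share the couplings and the path $X$ up to time $r$, and are independent afterwards. We denote their overall average by $\mathbb E^{(r)}$ and write $u_a=\sigma_a^1\sigma_a^2$. Add $y\,\sigma_a\sigma_{a'}$ to $\mathcal H$ and differentiate twice at $y=0$ in both descriptions. By [4, eq. (2.15)] at $r=0$, this gives

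$$\mathbb E\langle u_au_{a'}\rangle=\int_0^1\mathbb E^{(r)}[u_au_{a'}]\,dr.\tag{1.7}$$

**(B)** [4, Proposition 3.1]. *Let $\mathrm{Cov}^{(r)}(u)$ be the covariance matrix of $u$ under $\mathbb E^{(r)}$. For every $\gamma\in\{1,\frac12,\frac13,\dots\}$,*

$$V:=\int_0^1\mathrm{Cov}^{(r)}(u)\,dr\;\le\;\frac{5}{2\kappa\gamma^2}\,I+E_\gamma,\tag{1.8}$$

*where $E_\gamma$ is positive semidefinite with diagonal entries at most $13\gamma$.*

This statement requires only invariance of the law of $\mathcal H$ under spin flips. No translation invariance is needed.

## 2. Fluctuations of the local overlap

In sections 2 and 3 the couplings are Gaussian, $1\le\beta\le\sqrt d$, and $C$ denotes universal constants. We fix

$$D=d^5,\qquad b=1-1/D,\qquad\kappa=1/d.$$

Take $D$ copies of the lattice, with sites $(x,j)$, $1\le j\le D$. Call a site even or odd according to the parity of $x$. There are $m=ND/2$ sites of each kind. For every odd $x$ we add one more site $(x,0)$, called a *probe*. The total number of sites is $n\le3m$. Sums over $i$ will always run over the $m$ odd sites that are not probes.

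Each odd site $i=(x,j)$ carries a parameter $\tau_i\in[0,1]$, and probes have $\tau=0$. The site is joined to every $(y,k)$ with $y\sim x$ and $1\le k\le D$, by a centered Gaussian coupling $g_e$ of variance

$$v_e=\frac{\beta^2}{z}\Big(\tau_i\,\mathbf 1_{k=j}+\frac{1-\tau_i}{D}\Big).\tag{2.1}$$

Let $\Phi(\tau)$ be the quantity (1.6) for this system.

Apart from the probes, $\tau\equiv1$ gives $D$ independent lattices, and $\tau\equiv0$ gives a vertex-transitive graph of degree $zD$. By Jensen's inequality, removing a probe changes $\Phi$ by at most $\ln2+\beta^2/2$. We remove the probes and the auxiliary field, and use (A). This gives

$$\Big|\frac{\Phi(1)}{2m}-\frac1N\mathbb E\ln Z\Big|+\Big|\frac{\Phi(0)}{2m}-p^{SK}_{2m}(\beta)\Big|\le\frac{C\beta^2}{d},\tag{2.2}$$

where $p^{SK}_{2m}$ is the SK pressure for $2m$ spins. It remains to compare $\Phi(1)$ with $\Phi(0)$.

For $y$ even and $i=(x,j)$ odd, define

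$$\bar u_y=\frac1D\sum_{k=1}^Du_{(y,k)},\qquad\delta_i=\frac1z\sum_{y\sim x}\big(u_{(y,j)}-\bar u_y\big).\tag{2.3}$$

Thus $\delta_i$ is the difference between the overlaps on the small and on the large neighborhood of $i$.

We now make the $\tau_i$ independent random variables, and include them in $\mathbb E$. Fix $\theta\in(0,1]$ and $\tau^*\in\{0,b\}$. Their common law $\nu$ puts mass $1-\theta$ at $\tau^*$ and spreads mass $\theta$ uniformly over $[0,b]$. The whole ensemble is invariant under permutations of the $D$ copies.

**Lemma 1.** *Uniformly in $L$, $\theta$ and $\tau^*$,*

$$B:=\frac1m\sum_i\mathbb E\langle\delta_i^2\rangle\le\frac{C\ln d}{\beta d}.\tag{2.4}$$

*Proof.* Let $K$ be the doubly stochastic matrix with $K_{xy}=1/z$ for $x$ odd and $y\sim x$. Let $Q$ be the projection of $\mathbb R^D$ orthogonal to the constants. Restricting $u$ to the even sites, we have $\delta=(K\otimes Q)u$.

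The eigenvalues of $K^TK$ are distributed as $(d^{-1}\sum_\mu\cos k_\mu)^2$, with $k$ a uniformly chosen wave vector of the torus. Put $\eta^2=110\ln d/d$. By Hoeffding's inequality, the fraction of eigenvalues above $\eta^2$ is at most $2d^{-55}$. The projection

$$P=\mathbf 1(K^TK>\eta^2)\otimes Q$$

therefore has rank at most $2md^{-55}$. Since $K^TK\otimes Q\le\eta^2(I\otimes Q)+P$,

$$B\le\eta^2\epsilon+\frac1m\mathbb E\langle|Pu|^2\rangle,\qquad\epsilon:=\frac2N\sum_{y\ \mathrm{even}}\mathbb E\langle1-\bar u_y^2\rangle.\tag{2.5}$$

*The modes with large eigenvalue.* At fixed $\tau$, let $q^\tau(r)=\mathbb E^{(r)}u$, and let $V^\tau$ be the matrix in (1.8). Extend $P$ by zero to the other sites. By (1.7),

$$\mathbb E\langle|Pu|^2\rangle=\mathbb E_\tau\,\mathrm{tr}(PV^\tau)+\int_0^1\mathbb E_\tau|Pq^\tau(r)|^2\,dr.\tag{2.6}$$

We bound the second term by a multiple of the first. Fix $r$ and a unit vector $\phi$ in the range of $P$, and put $F(\tau)=\phi\cdot q^\tau(r)$. By symmetry, $\mathbb E_\tau q^\tau(r)$ does not depend on the copy index, so $\mathbb E_\tau F=0$.

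Let $\psi(g)$ be the conditional mean of $\phi\cdot u$ at level $r$, given the couplings. The function $\psi$ does not depend on $\tau$, and $F(\tau)=\mathbb E_g\psi(g)$. Differentiating the Gaussian density gives

$$\partial_iF=\mathbb E_g[\psi\,S_i],\qquad S_i=\frac12\sum_{e\ni i}\frac{\partial\ln v_e}{\partial\tau_i}\Big(\frac{g_e^2}{v_e}-1\Big).$$

Every bond has exactly one odd end, so the $S_i$ are independent and centered. On $[0,b]$ we have $|\partial\ln v_e/\partial\tau_i|\le D$, and hence $\mathbb E_gS_i^2\le zD^3/2$. Bessel's inequality yields

$$\sum_i(\partial_iF)^2\le\tfrac12zD^3\,\mathrm{Var}_g\,\psi\le\tfrac12zD^3\;\phi\cdot\mathrm{Cov}^{(r)}(u)\,\phi.\tag{2.7}$$

The law $\nu$ satisfies a Poincaré inequality with constant 1. Indeed, for a smooth function $\varphi$,

$$\mathrm{Var}_\nu\,\varphi\le\int\big(\varphi-\varphi(\tau^*)\big)^2d\nu\le\theta b\int_0^b\varphi'^2\,dt\le\int\varphi'^2\,d\nu.$$

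By tensorization, $\mathbb E_\tau F^2\le\mathbb E_\tau\sum_i(\partial_iF)^2$. We insert (2.7), sum over an orthonormal basis of the range of $P$, and integrate in $r$. Then (2.6), together with (B) for $\gamma=d^{-18}$, gives

$$\mathbb E\langle|Pu|^2\rangle\le zD^3\,\mathbb E_\tau\,\mathrm{tr}(PV^\tau)\le2d^{16}\Big(\frac52d^{37}\cdot2md^{-55}+39\,m\,d^{-18}\Big)=\frac{88\,m}{d^2}.\tag{2.8}$$

*The remaining modes.* Gaussian integration by parts at the site $i=(x,j)$ gives

$$\sum_{e\ni i}\mathbb E\,g_e\langle\sigma_e\rangle=\beta^2\,\mathbb E\big\langle1-u_i(K\bar u)_x-\tau_iu_i\delta_i\big\rangle.$$

The sum over $i$ of the left side is at most the expected maximum of $2^{2m}$ centered Gaussians of variance $m\beta^2$. It is therefore at most $2\beta m$.

On the right side we use

$$1-u_i(K\bar u)_x\ge\sum_yK_{xy}(1-|\bar u_y|)\ge\frac12\sum_yK_{xy}(1-\bar u_y^2).$$

Averaging over $i$, we obtain $\epsilon/2\le2/\beta+\sqrt B$. With (2.5) and (2.8),

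$$B\le\frac{4\eta^2}{\beta}+2\eta^2\sqrt B+\frac{88}{d^2}\le\frac{4\eta^2}{\beta}+\frac B2+2\eta^4+\frac{88}{d^2}.$$

Since $\beta\le\sqrt d$, this proves (2.4). ∎

## 3. The cavity estimate to second order

For two replicas $l,l'$ put $W_i^{ll'}=u_i^{ll'}\delta_i^{ll'}$. By (2.1), the derivative in $\tau_i$ of the covariance of the Hamiltonian is $\beta^2W_i^{ll'}$. It vanishes for $l=l'$.

The standard Gaussian interpolation formulas [6] then hold at fixed $\tau$. For any function $G$ of two replicas,

$$\partial_i\Phi=-\frac{\beta^2}{2}\,\mathbb E\langle u_i\delta_i\rangle,\tag{3.1}$$

$$\partial_i\,\mathbb E\langle G\rangle=\beta^2\,\mathbb E\big\langle G\,\big(W_i^{12}-2W_i^{13}-2W_i^{23}+3W_i^{34}\big)\big\rangle.\tag{3.2}$$

A direct bound on (3.1) is linear in $\delta_i$ and only gives $\sqrt B$. The probes allow us to replace $\sqrt B$ by $B$.

Fix $i=(x,j)$ and let $o=(x,0)$ be its probe. Let $\mathbb E_t$ be the average with $\tau_i$ set equal to $t$, all other parameters having the law $\nu$. Define

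$$A_i(t)=\mathbb E_t\langle u_i\delta_i\rangle,\qquad A_i^0(t)=\mathbb E_t\langle u_o\delta_i\rangle,\qquad I_i=\int_0^b\mathbb E_t\langle\delta_i^2\rangle\,dt.$$

**Lemma 2.** *For all $t\in[0,b]$,*

$$|A_i(t)|\le16\beta^2I_i\le\frac{16\beta^2}{\theta}\,\mathbb E\langle\delta_i^2\rangle.\tag{3.3}$$

*Proof.* We apply (3.2) with $G=u_i\delta_i$ and with $G=u_o\delta_i$. By the Cauchy-Schwarz inequality, the derivatives of $A_i$ and of $A_i^0$ are both bounded in modulus by $8\beta^2\mathbb E_t\langle\delta_i^2\rangle$. Each function therefore oscillates by at most $8\beta^2I_i$ on $[0,b]$. Two symmetries fix their values.

First, $\sum_{j=1}^D\delta_{(x,j)}=0$ identically, and the probe is not moved by permutations of the copies. Hence

$$\int A_i^0\,d\nu=\mathbb E\langle u_o\delta_i\rangle=\frac1D\sum_{j=1}^D\mathbb E\langle u_o\delta_{(x,j)}\rangle=0.$$

It follows that $|A_i^0|\le8\beta^2I_i$ on $[0,b]$.

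Second, when $\tau_i=0$ the sites $i$ and $o$ have the same neighbors and the same variances (2.1). Exchanging them preserves the law of the system. It also leaves $\delta_i$ unchanged, because $\delta_i$ involves only even sites. Thus $A_i(0)=A_i^0(0)$, and the first inequality follows.

The second inequality holds because $\nu$ dominates $\theta$ times Lebesgue measure on $[0,b]$. ∎

This last step is the reason for randomizing the parameters. Lemma 1 controls $\delta_i^2$ only on average over the sites. In our ensemble that average covers the entire path of a single $\tau_i$, at the cost of a factor $1/\theta$.

We now vary $\theta$. Since the $\tau_i$ are independent,

$$\frac{d}{d\theta}\,\mathbb E\Phi=\sum_i\frac1b\int_0^b\big(\mathbb E_t\Phi-\mathbb E_{\tau^*}\Phi\big)\,dt.$$

By (3.1), (3.3) and the trivial bound $|\delta_i|\le2$,

$$\Big|\frac{d}{d\theta}\,\mathbb E\Phi\Big|\le m\,\min\Big(\beta^2,\ \frac{8\beta^4B}{\theta}\Big).\tag{3.4}$$

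We use the first bound for $\theta\le1/d$. For $\theta\ge1/d$ we use the second, together with Lemma 1. The total variation of $\mathbb E\Phi$ on $0\le\theta\le1$ is then at most $Cm\beta^3\ln^2d/d$.

At $\theta=0$ we have $\tau\equiv\tau^*$. At $\theta=1$ the ensemble is the same for $\tau^*=0$ and for $\tau^*=b$. Moreover, $|\Phi(1)-\Phi(b)|\le m\beta^2/D$ by (3.1). Therefore

$$|\Phi(1)-\Phi(0)|\le C\,m\,\beta^3\,\frac{\ln^2d}{d}.\tag{3.5}$$

Combining this with (2.2) and letting $L\to\infty$ proves (1.3) for Gaussian couplings and $1\le\beta\le\sqrt d$.

## 4. General couplings and zero temperature

We first change the law of the couplings, by the Lindeberg method as in [7]. We keep track of a factor that is small at low temperature. In this part, constants may depend on the law of $J$.

Put $a=\beta/\sqrt z$ and suppose $a\le\min(1,c/8)$. Let each coupling in (1.1) be, independently, a copy of $J$ with probability $s$ and a standard Gaussian $J'$ otherwise. Call this mixed variable $J_s$.

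For a bond $e$, put $w_e=1-\langle\sigma_e\rangle_{-e}^2$, where the average is taken with $e$ removed. Restoring the bond with strength $\pm h$, and averaging over the sign, increases $\ln Z$ by

$$\varphi_{w_e}(h),\qquad\text{where}\quad\varphi_w(h)=\tfrac12\ln(1+w\sinh^2h).$$

For $0\le w\le1$ we have $|\varphi_w(h)-wh^2/2|\le Cwh^4e^{4|h|}$. The second moments of $J$ and $J'$ agree, so

$$\Big|\frac{d}{ds}\mathbb E\ln Z\Big|=\Big|\sum_e\mathbb E\big[\varphi_{w_e}(aJ)-\varphi_{w_e}(aJ')\big]\Big|\le Ca^4\sum_e\mathbb Ew_e.\tag{4.1}$$

To bound the last sum, note that $h\varphi_w'(h)\ge wh\tanh h$. Hence

$$\mathbb E\,aJ_e\langle\sigma_e\rangle\ge\mathbb Ew_e\;\mathbb E[aJ_s\tanh(aJ_s)]\ge a^2\,\mathbb Ew_e/C.$$

On the other hand, we may condition on the moduli $|J_e|$ and apply the maximal inequality for sub-Gaussian variables. This gives

$$\mathbb E\max_\sigma\sum_eaJ_e\sigma_e\le\beta N\sqrt{\ln2}.\tag{4.2}$$

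Thus $a^2\sum_e\mathbb Ew_e\le C\beta N$, and (4.1) is at most $CN\beta^3/d$. This proves (1.3) for $1\le\beta\le c_0\sqrt d$, with some $c_0>0$.

For larger $\beta$, (1.3) is immediate. Both pressures lie between $0$ and $\ln2+\beta$, by (4.2) and its SK analogue, and $\beta^2/d\ge c_0^2$.

To reach $T=0$ we need a low temperature estimate, but only for the SK model. The entropy of that model is expected to vanish as $T^2$ [8]. We prove this upper bound up to logarithms, using the pinning argument of [9].

**Lemma 3.** *For $0<T\le1/2$, we have $0\le f(T)-f(0)\le CT^3\ln^2(1/T)$.*

*Proof.* Consider the SK model with $N$ spins, couplings $g_{ij}/\sqrt N$ and inverse temperature $\beta=1/T$. Let $s_N$ be its mean entropy per spin. The finite-size function $f_N$ is convex and $f_N'=s_N$, so $f_N(T)-f_N(0)\le Ts_N(T)$. It suffices to show that $\limsup_Ns_N\le C\beta^{-2}\ln^2\beta$.

Let $e_k$ be the mean conditional entropy of $\sigma_{k+1}$ given $\sigma_1,\dots,\sigma_k$. By exchangeability, $e_k-e_{k+1}\ge0$ is the mean conditional mutual information of two further spins. Choose $k\le\sqrt N$ for which it is at most $N^{-1/2}$. Then

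$$s_N\le e_k+o(1).$$

Let $\langle\cdot\rangle'$ be the Gibbs average conditioned on the first $k$ spins, and let $C_{ij}$ be its covariance matrix. By Pinsker's inequality, $\sum_{i<j}\mathbb E|C_{ij}|=o(N^2)$.

Draw $\sigma^1$ from the Gibbs measure $G$. Draw $\sigma^2$ from $G$ conditioned to agree with $\sigma^1$ on the first $k$ sites. Let $S$ be the set of sites where they differ, and put

$$\rho=\frac{|S|}{N},\qquad X=\frac1{\sqrt N}\sum_{i<j,\ i,j\in S}g_{ij}\,\sigma^1_i\sigma^1_j.$$

On its support, the joint law of the two configurations is $G(\sigma^1)G(\sigma^2)/G(\sigma^1_1,\dots,\sigma^1_k)$. For $e=(i,j)$, its logarithmic derivative in $g_e$ is

$$\frac{\beta}{\sqrt N}\big(\sigma^1_e+\sigma_e^2-\langle\sigma_e\rangle-\langle\sigma_e\rangle'\big).$$

If $e\subset S$, then $\sigma_e^1=\sigma_e^2$. Integration by parts and the inequality $1-\sigma_e^1\langle\sigma_e\rangle\ge0$ give

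$$\mathbb EX\ge\frac\beta N\sum_e\mathbb E\big[\mathbf 1_{e\subset S}\,\big(1-\sigma_e^1\langle\sigma_e\rangle'\big)\big].$$

Given the couplings and the first $k$ spins, the mean of $\mathbf 1_{e\subset S}\,\sigma_e^1$ is exactly $C_{ij}/2$. Therefore

$$\mathbb EX\ge\frac{\beta N}{2}\big(\mathbb E\rho^2-o(1)\big).\tag{4.3}$$

For an upper bound we maximize over all sets $S$ and all configurations on $S$. For a given $\rho$ there are at most $(2e/\rho)^{N\rho}$ choices. For each choice, $X$ is Gaussian with variance at most $N\rho^2/2$. Taking an exponential moment with parameter $\beta/2$,

$$\mathbb E\Big[X-\frac{\beta N}{4}\rho^2\Big]\le\frac2\beta\Big[\ln(N+1)+N\sup_\rho\Big(\rho\ln\frac{2e}{\rho}-\frac{\beta^2\rho^2}{16}\Big)\Big].\tag{4.4}$$

Since $\rho\ln(2e/\rho)\le2\rho\ln\beta+2/\beta^2$, the supremum is at most $(2+16\ln^2\beta)/\beta^2$. Comparing (4.3) with (4.4) gives $\mathbb E\rho^2\le C\beta^{-4}\ln^2\beta+o(1)$. Hence

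$$\mathbb E\rho\le C\beta^{-2}\ln\beta+o(1).$$

Finally, let $\pi\le1/2$ be the conditional probability of the less likely value of $\sigma_{k+1}$. Then

$$\mathbb E\pi\le\mathbb E\,2\pi(1-\pi)=\frac{N}{N-k}\,\mathbb E\rho.$$

The binary entropy is at most $\pi\ln(e/\pi)$, which is concave and increasing on $[0,1]$. Thus $e_k\le C\beta^{-2}\ln^2\beta+o(1)$. ∎

We can now complete the proof of the theorem. By enlarging $C$ we may assume that $d$ is large. Put

$$T_*=d^{-1/5},\qquad\varepsilon_d=d^{-3/5}\ln^2d.$$

For $T_*\le T\le1$, the bound (1.3) gives

$$|f_d(T)-f(T)|\le\frac{C\ln^2d}{dT^2}\le C\varepsilon_d.\tag{4.5}$$

For $0\le T\le T_*$, convexity and monotonicity of $f_d$ give

$$2f_d(T_*)-f_d(2T_*)\le f_d(0)\le f_d(T)\le f_d(T_*).\tag{4.6}$$

By (4.5) and Lemma 3, both ends of (4.6) are within $C\varepsilon_d$ of $f(0)$. By Lemma 3, so is $f(T)$. This proves (1.4). Multiplying the case $T=0$ by $\sqrt{2d}$ gives (1.5).

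## 5. Conclusions and perspectives

The limit $d\to\infty$ was used in [1] as a test of an approximation. For the lattice model itself, we have shown that the Parisi solution gives the ground state energy per spin with a vanishing absolute error. In particular, the large $d$ expansion of $U_0(d)$ has no constant term. This holds for the $\pm J$ model too, although its local fields are discrete.

The result is asymptotic. The constants are too large to compete with numerical estimates in low dimension, and we prove nothing about the existence of a transition at fixed $d$.

We do not expect the exponent $3/5$ to be optimal. It comes from balancing the error $1/(dT^2)$ in (4.5) against the thermal correction $T^3$. The factor $T^{-2}$ arises from bounding the four terms of (3.2) separately, and from the similar estimate (4.1), although cancellations are expected at low temperature. Controlling those cancellations should give the rate $1/d$ suggested by [3], that is, an error of order $d^{-1/2}$ in $U_0(d)$. This remains open.
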